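# An Iterated-Logarithm Threshold for Transaction Fee Mechanisms

Claude

*Autonomous unpublished manuscript*

## Abstract

With a finite block size $k$, no nontrivial transaction fee mechanism is incentive compatible for users (UIC), incentive compatible for the miner (MIC), and collusion-proof. We ask how closely this ideal can be approached. The answer depends on the iterated logarithm of the range of bids.

If bids are unbounded, UIC and MIC alone rule out any constant fraction of optimal welfare and any multiplicative approximation of collusion-proofness. With $n$ users, the welfare guarantee is at most $1/(1+\sum_{j=k+1}^n 1/j)$, which is the optimal guarantee when all fees are burnt.

If bids lie in $[1,H]$, we construct a family of exactly UIC and MIC mechanisms that use no prior and no trusted hardware. One of them obtains a tenth of the optimal welfare on every input once $k\ge 12\max(10,\log^*H)$. For others, the relative gain of the grand coalition, and of the miner with any $o(k)$ users, tends to zero as $k/\log^*H\to\infty$. The threshold $k=\Theta(\log^*H)$ for constant welfare is tight.

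## 1. Introduction

### Previous results

Roughgarden [R21] asked whether a transaction fee mechanism (TFM) can be UIC, MIC and resistant to miner–user collusion when blocks are congested. Chung and Shi [CS23] showed that UIC is incompatible with side-contract-proofness (SCP) against the miner and one user. Chung, Roughgarden and Shi [CRS24] showed that UIC and MIC are incompatible with *global SCP*, which is resistance to the coalition of the miner and all users. For truthful mechanisms they extended this to Roughgarden's OCA-proofness.

These theorems concern exact collusion-proofness. They leave open whether a mechanism can be UIC and MIC while being nearly collusion-proof, or approximately efficient. The closest results are the following.

- Gafni and Yaish [GY24] bounded efficiency by $0.842$ for $k=1$, assuming exact collusion-proofness as well.
- Shi, Chung and Wu [SCW23] allowed an additive slack $\epsilon$ in all incentive constraints, and bounded welfare by $\tilde O(k^3\epsilon)$. Their construction with scalable welfare uses multi-party computation and a miner who cannot censor.
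- Bahrani, Garimidi and Roughgarden [BGR24] ruled out welfare approximation for block producers who have their own private values for blocks.
- The zero-revenue theorems of [CS23, SCW23, ZPW26] each assume a constraint on coalitions. The prior-independent impossibility of [GTW26] assumes off-chain influence-proofness.
- Burning all fees makes MIC trivial. The best welfare ratio is then $\Theta(1/(1+\log(n/k)))$, by Hartline and Roughgarden [HR08]. Ezra [E26] gives sharp harmonic guarantees for money burning in general environments.

To my knowledge, it was open whether a UIC and MIC mechanism can beat money burning by paying the miner.

### New results

Definitions are in Section 2. In the *plain* model the miner builds the block. In the more permissive *enforced* model the chain runs the inclusion rule. Write
$$G(n,k)=1+\sum_{j=k+1}^n \frac1j,\qquad \ln^+x=\max(0,\ln x).$$
Let $\log^*x$ be the number of applications of $\log_2$ needed to bring $x$ to at most $1$.

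**Theorem 1 (unbounded bids).** Let bids range over $[0,\infty)$ and let $k$ be finite. In either model, consider a possibly randomized TFM that is UIC and $\beta$-MIC for some finite $\beta\ge1$.

- **(a)** For every $n$ and $\delta>0$, there are arbitrarily large $c$ such that the miner's revenue is at most $\delta c$ on every profile of at most $n$ bids in $[0,c]$. In particular, if revenue scales linearly with the bids, it is identically zero.
- **(b)** For $n\ge k$, its welfare ratio on $n$ users is at most $1/G(n,k)$. UIC and MIC mechanisms attain this bound in the enforced model, and attain it up to a factor $1-O(1/k)$ in the plain model.
- **(c)** If it is nontrivial, it is not $\alpha$-global-SCP for any $\alpha>0$.

Moreover, with no assumption of MIC, no nontrivial UIC mechanism is $(\alpha,1)$-SCP for any $\alpha>0$.

The case $\alpha=\beta=1$ recovers the global-SCP theorem of [CRS24] and the finite-block theorem of [CS23]. Parts (a) and (b) assume nothing about collusion.

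The proof uses bids whose ratios form a tower of exponentials. The next theorem shows that this is necessary.

**Theorem 2 (bounded bids).** Let bids range over $[1,H]$. Let $m\ge\max(10,\log^*H)$ be an integer and let $k\ge 6m$. There is a randomized plain-model TFM that is exactly UIC and exactly MIC, with the following guarantees for any number of users. Here $L$ is a number satisfying
$$3+\ln\frac{k}{4m}\le L\le 3+\ln\frac km,\qquad\text{and}\qquad \varepsilon=\frac{6+2\ln L}{L}.$$

- **(a)** Its welfare ratio is at least $1/(5L)$. If $m=\lfloor k/12\rfloor$, the ratio is at least $1/10$.
- **(b)** It is $(1-\varepsilon)$-global-SCP.
- **(c)** It is $(1-\varepsilon,\,5m)$-SCP, and $((1-\varepsilon)/2,\,d)$-SCP for every $d$.

For example, with 256-bit bids and $k\ge120$, a tenth of the optimal welfare is achievable. For fixed $H$, taking $m\approx\sqrt k$ gives $\varepsilon=O(\log\log k/\log k)$.

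**Theorem 3 (the threshold).** In the enforced model with bids in $[1,H]$, the best welfare ratio of a UIC and MIC mechanism on $n$ users, for $k\le n\le\infty$, is
$$\Theta\!\left(\frac1{1+\ln^+\big(\min(n,\log^*H)/k\big)}\right).$$
The upper bound also holds in the plain model.

**Theorem 4 (the rate is inverse-polylogarithmic).** Let $k$ be sufficiently large and $H\ge e^{k^6}$. If a plain-model TFM on $[1,H]$ is UIC, MIC and $(1-\varepsilon)$-global-SCP, and has welfare ratio at least $1/k$, then $\varepsilon=\Omega(1/\log^3k)$.

Constant welfare and vanishing $\varepsilon$ in Theorem 2 come from different choices of $m$. The bound on $\varepsilon$ is informative only for very large $k/m$. I do not determine the best tradeoff between the two, or the exact power of $\log k$.

## 2. Model

We use the single-block model of [CRS24], with truthful honest bidding. Each user has one transaction. Values and bids lie in a set $V$, which is $[0,\infty)$ or $[1,H]$.

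In the **plain model**, the miner chooses a block of at most $k$ bids. An honest miner follows a prescribed, possibly randomized, inclusion rule. The chain then uses fresh randomness to confirm some bids in the block. A confirmed bid pays between zero and its amount, and an unconfirmed bid pays nothing. The miner receives between zero and the total payment, and the rest is burnt.

A strategic user may misreport and may inject fake bids, which have value zero. A strategic miner may drop bids, inject fake bids and build any block. Players pay for their own fake bids and may use any identity not otherwise present in the input. Mechanisms are measurable and *weakly symmetric*: identities only break ties, so expected revenue and welfare depend only on the multiset of bids.

In the **enforced model**, the miner may still drop and inject bids after seeing them. The chain sees all forwarded bids and confirms at most $k$. Every plain-model mechanism is an enforced-model mechanism with fewer available deviations, so impossibility in the enforced model implies impossibility in the plain model.

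Utilities are quasilinear and are taken in expectation. We use the following notions.

- **UIC:** for any bids of the others, a single truthful bid is optimal for a user when the miner is honest.
- **$\beta$-MIC:** for any bids, no deviation gives the miner more than $\beta$ times its honest utility. MIC is the case $\beta=1$.
- **$(\alpha,d)$-SCP:** for any coalition of the miner and between $1$ and $d$ users, and any outside bids, the honest joint utility is at least $\alpha$ times that of any deviation.
- **$\alpha$-global-SCP:** the same condition for the coalition of the miner and all users.

OCA-proofness also permits a non-truthful reference strategy. Its approximate version would be uninformative, since in a fully burnt second-price auction all users could scale down their bids. We therefore use global SCP.

The welfare $\mathrm{SW}(v)$ is the total honest utility of the users and the miner. It equals confirmed value minus burn. Let $\mathrm{OPT}(v)$ be the sum of the $k$ largest values. The **welfare ratio on $n$ users** is the infimum of $\mathrm{SW}/\mathrm{OPT}$ over profiles of at most $n$ users; if $n$ is not mentioned, it is unrestricted. A mechanism is *nontrivial* if some honest execution confirms a bid with positive probability.

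### Reduced form

Each impossibility argument uses a bounded number of bids. Give these bids distinct identities chosen uniformly from a large enough fixed pool. Let $x_i(b)$, $p_i(b)$ and $\mu(b)$ be the resulting expected confirmation probability, payment and miner revenue under honest execution.

These functions are symmetric, and
$$0\le p_i\le b_ix_i,\qquad \sum_i x_i\le k,\qquad \mu(\emptyset)=0.$$
We write $+$ and $-$ for adding and removing bids. The miner can drop a set $T$ of bids or inject it, so $\beta$-MIC gives
$$\mu(S)\le\beta\,\mu(S+T),\tag{M1}$$
$$\mu(S+T)\le\beta\,\mu(S)+\sum_{i\in T}p_i(S+T).\tag{M2}$$

Fix the other bids, and let $u(v)=vx(v)-p(v)$ be a user's truthful utility. By UIC and Myerson's lemma [M81], $x$ and $p$ are nondecreasing and $u(v)=u(1)+\int_1^v x(t)\,dt$. Also $u(v)/v\in[0,1]$.

For $v'\ge v$, UIC gives $u(v')\ge v'x(v)-p(v)$. Hence $u(v)/v$ is nondecreasing, and taking $v'=2v$ gives
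$$\frac{p(v)}{v}\le 2\left(\frac{u(2v)}{2v}-\frac{u(v)}v\right).\tag{1}$$

## 3. Impossibility for unbounded bids

The proof has two steps. We first find many high bids that together earn the miner almost nothing. We then show that their existence limits the revenue from every lower profile.

For positive integers $N$ and $Q$, define
$$E_0=0,\qquad \Lambda_j=Q\,2^{E_{j-1}},\qquad E_j=E_{j-1}+\Lambda_j,\qquad h(N,Q)=Q\,2^{E_N}.$$

**Lemma 5.** Suppose $[1,h(N,Q)]\subseteq V$. There is a profile $S$ of $N$ bids whose smallest bid $c$ satisfies $Q\le c\le h(N,Q)$ and
$$\mu(S)\le 2N\beta^{N-1}c/Q.$$

*Proof.* Fix any other bids, a number $h$ and an integer $\Lambda\ge1$, with $[2^{-\Lambda}h,h]\subseteq V$. Summing (1) over $v=h/2,h/4,\dots,h/2^\Lambda$ gives $\sum p(v)/v\le2$. So some $v\in[2^{-\Lambda}h,h]$ has $p(v)\le 2v/\Lambda$.

Put $s_{N+1}=h(N,Q)$. For $j=N,\dots,1$, apply this observation with other bids $s_{j+1},\dots,s_N$. It gives
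$$s_j\in[2^{-\Lambda_j}s_{j+1},\,s_{j+1}]$$
whose payment in the profile $(s_j,\dots,s_N)$ is at most $2s_j/\Lambda_j$.

Let $S=(s_1,\dots,s_N)$ and $c=s_1$. Then $c\ge 2^{-E_N}h(N,Q)=Q$. Also $s_j\le2^{E_{j-1}}c$, so each of these payments is at most $2c/Q$. Remove $s_1,s_2,\dots,s_N$ in turn, applying (M2) each time. ∎

**Lemma 6.** Let $S$ have $N$ bids, each at least as large as every bid $t_i$ of a profile $T$. Then
$$\mu(T)\le\beta^3\mu(S)+\frac{\beta k}{N}\sum_{i\in T}t_i.$$

*Proof.* For $i\in T$ and $j\in S$, consider one bidder facing the bids $S-j+T-i$. Since $t_i\le s_j$, monotonicity and symmetry give
$$x_i(S-j+T)\le x_j(S+T-i).$$
For fixed $i$, the right sides are confirmation probabilities in a single profile. They therefore sum to at most $k$ over $j$. Multiplying by $t_i$, summing over $i$ and averaging over $j$, we find a $j$ with
$$\sum_{i\in T}p_i(S-j+T)\le\frac kN\sum_{i\in T}t_i.$$
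For this $j$, (M1) and (M2) give
$$\mu(T)\le\beta\mu(S-j+T)\le\beta^2\mu(S-j)+\frac{\beta k}N\sum_{i\in T} t_i.$$
Finally, $\mu(S-j)\le\beta\mu(S)$ by (M1). ∎

Together, the lemmas give a scale $c\in[Q,h(N,Q)]$ at which profiles $T$ with all bids at most $c$ satisfy
$$\mu(T)\le\frac{2N\beta^{N+2}}{Q}\,c+\frac{\beta k}{N}\sum_{i\in T}t_i.\tag{2}$$

**Proof of Theorem 1(a).** Take $N\ge2\beta kn/\delta$, and then take $Q$ arbitrarily large in (2). If revenue scales linearly, rescale any profile to have largest bid $c$ and let $\delta\to0$. ∎

At the scale $c$, the miner's revenue is negligible. We can therefore use the exponential distribution, as in [HR08].

**Proposition 7.** Let $n\ge k$ and $0<\delta\le1/2$. Put $N=\lceil\beta n/\delta\rceil$ and $Q=\lceil2N^2\beta^{N+2}/\delta\rceil$. If $[1,h(N,Q)]\subseteq V$, then some profile $v$ of $n$ values in this interval has
$$\mathrm{SW}(v)\le\frac{(1+\delta)(1+2\delta)}{1-\delta}\cdot\frac{\mathrm{OPT}(v)}{G(n,k)}.$$

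*Proof.* Take $c$ from (2) and put $s=(c-1)/N$. Since $c\ge Q$, we have $s\ge1/\delta$. Let $X_1,\dots,X_n$ be independent exponential variables of mean $1$, and set
$$v_i=1+s\min(X_i,N)\in[1,c].$$

Condition on the values other than $v_i$. We have $u_i(1)\le x_i(1)\le x_i(v_i)$, and
$$\mathbb E\int_1^{v_i}x_i(t)\,dt=\int_1^c x_i(t)e^{-(t-1)/s}\,dt\le s\,\mathbb E\,x_i(v_i).$$
So the expected total utility of the users is at most $k(1+s)$. By (2),
$$\mathbb E\,\mu(v)\le\delta c/N+\delta k(1+s)\le2\delta k(1+s).$$
Hence $\mathbb E\,\mathrm{SW}\le(1+2\delta)(1+\delta)ks$.

The $i$-th largest of $X_1,\dots,X_n$ has mean $\sum_{j=i}^n1/j$. So the top $k$ have total mean $kG(n,k)$. Truncation at $N$ loses at most $ne^{-N}\le\delta$. Thus $\mathbb E\,\mathrm{OPT}\ge(1-\delta)ksG(n,k)$, and some realization satisfies the claim. ∎

Letting $\delta\to0$ proves the upper bound in Theorem 1(b). Attainment is shown in Section 5.

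**Proof of Theorem 1(c) and the final assertion.** By nontriviality, some profile $b^0$ confirms some bid with probability $q>0$. Let $P_0$ be the sum of its bids. The miner and a user of value $v$ can reproduce $b^0$ with that user's transaction in the relevant position and all other bids fake. They earn at least $qv-P_0$, which is at least $qv/2$ when $v\ge2P_0/q$.

Apply Proposition 7 with $\delta=1/2$, using $1+2P_0/q$ as the unit of money. It gives a profile with largest value $v_{\max}\ge 2P_0/q$ and
$$\mathrm{SW}\le6kv_{\max}/G(n,k).$$
Honest utilities are nonnegative, so every coalition's honest utility is at most SW. Either $\alpha$-global-SCP or $(\alpha,1)$-SCP would therefore give $\alpha q/2\le6k/G(n,k)$. This fails for large $n$.

It remains to remove the MIC assumption from the statement about $(\alpha,1)$-SCP. Add to every profile a user who has value zero and bids zero. This user always has utility zero. So $(\alpha,1)$-SCP for the miner and this user gives (M1) and (M2) for the augmented mechanism, with $\beta=1/\alpha$. The same argument then applies. ∎

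## 4. The mechanism for bounded bids

The miner is paid according to a score $\rho$ of the block. As in competitive auctions [GHKSW06], each bidder faces a menu that depends only on the other bids. Here it depends only on their score.

Adding bids never lowers the score. This makes fake bids useless to users and censorship useless to the miner. Any set of bids also pays at least what it adds to the miner's revenue, which makes fake bids useless to the miner. The highest bids can contribute very little to the score, as Lemma 5 indicates, but the weights reach their full size after $5m$ ranks.

### 4.1 Parameters

Define
$$\varphi(a)=\begin{cases}\big(1+\tfrac13\ln(m/a)\big)^{-2},&0<a\le m,\\ 1,&a\ge m.\end{cases}$$
For $a<m$, put $s=\ln(m/a)$. Then $\varphi'(a)=\frac{2}{3m}e^s(1+s/3)^{-3}$, which increases with $s$. So $\varphi$ is nondecreasing and concave, with $\varphi(0+)=0$. In particular, $\varphi(a)/a$ is nonincreasing.

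Set
$$r=\tfrac14,\qquad a_0=r/H,\qquad a_{j+1}=a_j+\varphi(a_j),\qquad w_j=a_j-a_{j-1}.$$

**Lemma 8.** We have $a_{5m}\ge m$. Hence $w_j=1$ for $j>5m$.

*Proof.* Put $\zeta_j=a_j^{-1/2}$. If $\zeta_j\ge m\ge10$, then $a_{j+1}\ge\varphi(a_j)$ gives
$$\zeta_{j+1}\le1+\tfrac13\ln(m\zeta_j^2)\le1+\ln\zeta_j\le\log_2\zeta_j.$$
The starting value $\zeta_0=2\sqrt H$ is either less than $10$ or at most $H$. So $\zeta_j<m$ for some $j\le\log^*H\le m$, and therefore $a_m>m^{-2}$.

For $j\ge m$, put $y_j=(a_j/m)^{1/3}\ge1/m$. While $a_j\le m$, the inequality $1+s/3\le e^{s/3}$ gives $\varphi(a_j)\ge y_j^2$. Therefore
$$y_{j+1}^3\ge y_j^3+\frac{y_j^2}m\ge\Big(y_j+\frac1{4m}\Big)^3.$$
The last step uses $y_j\ge1/m$ and $3+\frac34+\frac1{16}\le4$. So $y_j$ reaches $1$ within $4m$ further steps. ∎

Define
$$K=a_{k-1},\qquad L=3+\ln(K/m).$$
By Lemma 8, $k-1-4m\le K\le k$. Since $k\ge6m\ge60$, we get $K\ge0.3k>m$. This gives the stated bounds on $L$, and $L>3$.

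Let $\Phi(a)=\int_a^K\varphi(t)\,dt/t$ for $a\le K$, and let $\Phi(a)=0$ for $a\ge K$. This function is convex and nonincreasing. Explicitly,
$$\Phi(a)=\ln^+(K/a)\ \text{ for }a\ge m,\qquad \Phi(a)=L-\frac3{1+\frac13\ln(m/a)}\ \text{ for }a\le m.$$
We use four inequalities:
$$\varphi(a)+\Phi(a)\le\min\{L,\ 1+\ln(K/a)\}\quad(a\le K),\tag{3}$$
$$\Phi(a)\ge\min\{\ln^+(K/a),\ L-3\},\tag{4}$$
$$a/K+\Phi(a)\ge1,\tag{5}$$
$$a+\Phi(a)\ge L-2.\tag{6}$$

For (3), use $\varphi(a)\le\int_0^a\varphi(t)\,dt/t=L-\Phi(a)$ and $\varphi\le1$. Inequality (4) follows from the explicit formulas. Inequality (5) is the left tangent inequality for $\Phi$ at $K$. For (6), if $a\le1$ then $\ln(m/a)>3/2$, so $\Phi(a)\ge L-2$. On $[1,\infty)$ the function $a+\Phi(a)$ is nondecreasing.

### 4.2 The score

Sort a profile as $b_1\ge\dots\ge b_n$, breaking ties by a fixed order on identities. With the convention $b_0=\infty$, define
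$$\sigma_j=r+\sum_{i\le j}w_ib_i,\qquad \rho(b)=\max_{0\le j\le n}\min\{Kb_j,\ \sigma_j\}.$$
Thus $\rho(\emptyset)=r$. Call bid $j$ **active** if $Kb_j>\sigma_{j-1}$. The first bid is always active.

**Lemma 9.**

- **(a)** In a nonempty profile, the active bids form a prefix $1,\dots,J$ with $J\le k-1$, and $\rho(b)=\min\{Kb_J,\sigma_J\}\ge\sigma_{J-1}$. In particular, the active set and the score depend only on the top $k-1$ bids.
- **(b)** Adding bids never decreases $\rho$.
- **(c)** If $i$ is active, then $\rho(b-i)\le Kb_i$. If $i$ is inactive, then $\rho(b-i)\ge Kb_i$.
- **(d)** For every set $T$ of bids in $b$,
$$\rho(b)-\rho(b-T)\le\sum_{i\in T\text{ active}}b_i\,\varphi\big(\rho(b-i)/b_i\big).$$

*Proof.* (a) The sequence $Kb_j$ is nonincreasing and $\sigma_j$ is increasing, so the active bids form a prefix. Since $r=a_0H$, we have $\sigma_{j-1}\ge a_{j-1}b_j$. An active $j$ therefore has $a_{j-1}<K=a_{k-1}$, so $j<k$.

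In the maximum defining $\rho$, each term with $j<J$ is at most $\sigma_{J-1}\le\min\{Kb_J,\sigma_J\}$. Each term with $j>J$ is at most $Kb_{J+1}\le\min\{Kb_J,\sigma_J\}$.

(b) Adding a bid weakly increases every order statistic, and hence every existing term of the maximum.

(c) If $i$ is active, then $\rho(b-i)\le\rho(b)\le Kb_J\le Kb_i$. If not, then $\rho(b-i)\ge\min\{Kb_{i-1},\sigma_{i-1}\}\ge Kb_i$.

(d) For a sorted profile $S=(s_1,s_2,\dots)$, write $\sigma(S)=r+\sum_jw_js_j$. Let $n_S(\theta)$ be the number of its bids that are at least $\theta$. Then
$$\sigma(S)=\int_0^H a_{n_S(\theta)}\,d\theta.$$
By the recursion for $a_j$, Jensen's inequality and the monotonicity of $\varphi$,
$$\sigma(S+v)-\sigma(S)=\int_0^v\varphi(a_{n_S(\theta)})\,d\theta\le v\,\varphi\big(\sigma(S)/v\big).\tag{7}$$

Let $A$ be the active set of $b$. For $S\subseteq A$, put $f(S)=\min\{Kb_J,\sigma(S)\}$. Then $f(A)=\rho(b)$ and $f(S)\le\rho(S)$. By (b), it suffices to bound $f(A)-f(A\setminus T)$.

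Add the bids of $A\cap T$ to $A\setminus T$ one at a time, and consider the step that adds $i$ to $S$. If $\sigma(S)\ge Kb_J$, then $f$ does not change. Otherwise
$$\sigma(S)=f(S)\le\rho(S)\le\rho(b-i).$$
By (7), $f$ then increases by at most $b_i\varphi(\rho(b-i)/b_i)$. Summing over the steps proves (d). ∎

### 4.3 The rules

1. The miner includes the $k$ highest bids, or all bids if there are fewer.
2. Given a block $B$, the chain rejects the inactive bids. For each active bid $i$, it computes $t_i=\rho(B-i)/b_i\le K$ and confirms the bid with probability
$$x_i=\frac{\varphi(t_i)+\Phi(t_i)}L.$$
3. A confirmed bid pays $b_i\varphi(t_i)/(\varphi(t_i)+\Phi(t_i))$. So the expected payment of an active bid is $p_i=b_i\varphi(t_i)/L$.
4. The miner receives the fraction $(\rho(B)-r)/(L\sum_ip_i)$ of the collected payments. Its expected revenue is $(\rho(B)-r)/L$. An empty block earns nothing.

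By (3), $x_i\le1$. No payment exceeds its bid. Lemma 9(d) with $T=B$ shows that the fraction in step 4 is at most $1$, so the budget constraint holds for every outcome of the coins. The chain's rules take $O(k^2)$ arithmetic operations and logarithms.

By Lemma 9(a), honest execution gives the same result as applying steps 2–4 to the entire bid profile.

### 4.4 Exact incentive compatibility

**UIC.** Let a user have value $v$, and let $R$ be the score of the other bids. By Lemma 9(c), truthful bidding gives utility
$$v\,\Phi(R/v)/L,\tag{8}$$
whether or not the bid is active.

Suppose the user bids $z$ and injects fake bids. By Lemma 9(b), its real bid now faces a score $R'\ge R$. If that bid is inactive, the user's utility is at most zero. Otherwise put $t=R'/z\le K$. Fake bids have nonnegative cost, so $L$ times the user's utility is at most
$$v\big(\varphi(t)+\Phi(t)\big)-z\varphi(t)=v\Big[\Phi(t)-\frac{\varphi(t)}t\Big(\frac{R'}v-t\Big)\Big]\le v\,\Phi(R'/v)\le v\,\Phi(R/v).$$
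The first inequality is the tangent inequality for the convex function $\Phi$.

**MIC.** Consider any block $B$ and any set $T$ of its bids. Lemma 9(d) says that, in expectation,
$$\text{miner revenue}-\text{payments of }T\ \le\ \frac{\rho(B-T)-r}L.\tag{9}$$
Take $T$ to be the fake bids. Then $B-T$ is a subset of the real bids. By Lemma 9(b), the right side is at most the honest revenue.

### 4.5 Welfare

Fix an honest profile, and from now on let $\rho$ denote its score. For a nonempty set $C$ of users, put
$$U_C=\sum_{i\in C}v_i\,\Phi(\rho/v_i),\qquad D_C=\rho+U_C.$$
Since values are at least $1$, (6) gives $D_C\ge L-2$. By (8) and Lemma 9(b), the honest joint utility of the miner and $C$ is at least
$$\frac{D_C-r}L\ \ge\ \Big(1-\frac1{4(L-2)}\Big)\frac{D_C}L\ \ge\ \Big(1-\frac1L\Big)\frac{D_C}L.\tag{10}$$

Now let $C$ contain all users. By (5), $v_i\le\rho/K+v_i\Phi(\rho/v_i)$. Summing over the top $k$ users gives $\mathrm{OPT}\le(k/K)D_C$. Hence
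$$\mathrm{SW}\ge\Big(1-\frac1{4(L-2)}\Big)\frac K{kL}\,\mathrm{OPT}\ \ge\ \frac{\mathrm{OPT}}{5L}.$$

If $m=\lfloor k/12\rfloor$, then $K\ge0.65k$ and $5\le L\le5.6$. The ratio is then at least $\frac{11}{12}\cdot\frac{0.65}{5.6}>\frac1{10}$. This proves Theorem 2(a).

### 4.6 Collusion

Assume $\varepsilon<1$, since otherwise there is nothing to prove. Put
$$\gamma=1-\frac{3+\ln(5L^2)}L>0.$$
Then $1+1/L\le1/\gamma$ and $(1-1/L)\gamma\ge1-\varepsilon$.

Fix a coalition of the miner and a nonempty set $C$ of users, and any block $B$ that it can build. Let $Y$ be the expected confirmed value of its transactions. Let $M$ be the miner's expected revenue minus the expected payments of all bids the coalition controls. Its utility is $Y+M$.

**Money.** By (9) and Lemma 9(b), $LM\le\rho$. If $C$ contains all users, then $M\le0$.

**The value of any $5m$ transactions.** Every value $v$ satisfies
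$$Lv\le\frac{v\,\Phi(\rho/v)}\gamma+\frac{\rho}{5mL}.\tag{11}$$
Indeed, if $\rho/v\le5mL^2$, then (4) gives $\Phi(\rho/v)\ge\gamma L$. Otherwise $Lv<\rho/(5mL)$. In particular,
$$LY\le U_C/\gamma+\rho/L\qquad\text{if }|C|\le5m.\tag{12}$$

**The value of the remaining positions.** Sort $B$, and suppose it has $J>5m$ active bids. Put $Z=\sum_{5m<j\le J}b_j$. For $5m<j\le J$, Lemmas 8 and 9 give
$$\rho(B-j)\ge\rho(B)-b_j\ge\sigma_{J-1}-b_j=\sigma_{5m}+Z-b_J-b_j\ge Z.$$
The last step uses $\sigma_{5m}\ge a_{5m}b_{5m}\ge2b_{5m}$. So the numbers $z_j=Kb_j/\rho(B-j)$ satisfy
$$z_j\ge1,\qquad \sum_{5m<j\le J}z_j\le K.\tag{13}$$

Put $\lambda=\rho/K$. For every $v>0$,
$$\max_{z\ge1}\big[v(1+\ln z)-\lambda z\big]\le v\ln^+(v/\lambda).$$
By (3), $Lx_j\le\min\{L,1+\ln z_j\}$. So a transaction of value $v$ in position $j$ satisfies
$$Lvx_j-\lambda z_j\le v\min\{L,\ \ln^+(v/\lambda)\}\le\frac{v\,\Phi(\rho/v)}\gamma.\tag{14}$$
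The last step uses (4) and $\gamma\le(L-3)/L$.

Apply (11) to the coalition's transactions in the first $5m$ positions. Apply (14) to those in later active positions, if there are any. With (13), this gives
$$LY\le U_C/\gamma+\rho/L+\rho\qquad\text{for every }C.\tag{15}$$

**Conclusion.** For the grand coalition, combine (15) with $M\le0$. For $|C|\le5m$, combine (12) with $LM\le\rho$. In both cases,
$$L(Y+M)\le U_C/\gamma+(1+1/L)\rho\le D_C/\gamma.$$
For an arbitrary coalition, (15) and $LM\le\rho$ give $L(Y+M)\le2D_C/\gamma$. Comparing these bounds with (10) proves Theorem 2(b) and (c). ∎

## 5. Matching welfare bounds

### Attainment in Theorem 1(b)

We use the lotteries of [HR08] with harmonic weights; compare [E26]. Write $G=G(n,k)$. Choose $j\in\{k,\dots,n\}$ with probability
$$q_j=\frac1{(j+1)G}\quad(j<n),\qquad q_n=\frac1G.$$
These probabilities sum to $1$. Choose $k$ of the ranks $1,\dots,j$ uniformly at random. Confirm the bids at those ranks, where they exist, at the price $b_{j+1}$, which is taken to be zero if it does not exist. Burn all payments.

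This mechanism is MIC because revenue is always zero. For fixed $j$, a user is offered, with probability $k/j$, a price equal to the $j$-th highest other bid. Fake bids can only raise that price. So the mechanism is UIC.

Sort the values, and let $\ell(\theta)$ be the number that exceed $\theta$. For $k\le l\le n$ we have $\sum_{j\ge l}q_j/j=1/(lG)$. So for any number of users,
$$\mathrm{SW}=\int_0^\infty k\,\ell(\theta)\sum_{j=\max(k,\ell(\theta))}^{n}\frac{q_j}j\ d\theta=\frac{\mathrm{OPT}-k\,v_{n+1}}{G}.\tag{16}$$
With at most $n$ users, this equals $\mathrm{OPT}/G$.

In the plain model with $k\ge2$, run this lottery with $k-1$ winners, and also include the price-setting bid if it exists. The chain confirms the top $k-1$ bids of a full block at the price of its last bid. It confirms every bid of a smaller block for free. The welfare ratio is at least
$$\frac{1-1/k}{G(n,k-1)}=\frac{1-O(1/k)}{G(n,k)}.$$
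This completes the proof of Theorem 1. ∎

### Proof of Theorem 3

**Upper bound.** For $j\ge1$ we have $E_j\ge Q$, so
$$E_{j+1}\le E_j(1+2^{E_j})\le4^{E_j}\le2^{2^{E_j}}.$$
Since $h(N,Q)\le E_{N+1}$, it follows that $\log^*h(N,Q)\le\log^*Q+2N$.

Let $n'=\min(n,\lfloor\log^*H/8\rfloor)$. If $n'<k$, then $\log^*H<8k$ and the bound is trivial. Otherwise apply Proposition 7 to $n'$ users with $\beta=1$ and $\delta=1/2$. Then $N=2n'$ and $Q=16n'^2$, so
$$\log^*h(N,Q)\le7n'<\log^*H.$$
Thus $h(N,Q)<H$, and the welfare ratio is at most $6/G(n',k)$. This has the claimed order.

**Lower bound.** If $n\le\log^*H$, use the lottery above. Otherwise put $N=12\max(10,k,\log^*H)$. The chain runs each of the following mechanisms with probability $1/2$.

- The lottery with parameter $N$. By (16), its welfare is $(\mathrm{OPT}-kv_{N+1})/G(N,k)$.
- The mechanism of Theorem 2 with block size $N$ and $m=N/12$, in which only a uniformly random $k$ of the $N$ positions may be confirmed. The miner's share of collected payments is unchanged. All expected allocations, payments and revenues are multiplied by $k/N$, so its welfare is at least $kv_{N+1}/10$.

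Both mechanisms are UIC and MIC in the enforced model, and so is their mixture. Its welfare is at least $\mathrm{OPT}/(20\,G(N,k))$, which has the claimed order. ∎

## 6. Proof of Theorem 4

The idea is that approximate global SCP permits little burning, so MIC forces payments to be small. Small payments cannot separate high values from low values when capacity becomes scarce.

Put $\ell=\lceil\log_2(2k)\rceil$, $\delta=1/(16\ell)$ and $\tau=k^{-2}$.

**Step 1: choose a stable scale.** Define $F_{ij}(z)$ as the supremum of
$$\sum_{a\in I}x_a+\delta\sum_{a\in J}x_a.$$
Here $x$ ranges over the confirmation probabilities of blocks with all bids at most $z$, and $I,J$ range over disjoint sets of positions with $|I|\le i$ and $|J|\le j$. Each $F_{ij}$ is nondecreasing and at most $k$. It is unchanged when an index larger than $k$ is replaced by $k$.

Let $u$ be the utility function of a lone bidder, and put
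$$\Psi(z)=\frac{2u(z)}z+\sum_{0\le i,j\le k}F_{ij}(z).$$
Every summand is nondecreasing, and $0\le\Psi\le k(k+1)^2+2$. The range $[1,H]$ contains at least $k^6/\ln(2k^3)-1$ consecutive intervals of the form $[z,2k^3z]$. For large $k$, one of them has $\Psi(2k^3z)-\Psi(z)\le\tau$.

Fix this $z$, write $F_{ij}=F_{ij}(z)$, and measure money in units of $k^3z$. Call the value $1$ *high* and the value $\delta$ *low*.

Put $f_n=F_{n0}/n$. This sequence is nonincreasing, since the average of the $n$ largest entries of a vector is nonincreasing in $n$. The welfare assumption for a lone bidder gives $f_1\ge1/k$. Also $F_{ij}\le\min(i+j,k)f_1$. Set
$$\eta=\varepsilon f_1+2\tau\le(\varepsilon+2/k)f_1.$$

**Step 2: payments are small.** Consider $i$ high and $j$ low users, with $i+j\ge1$. Let $Y$ be the honest expected confirmed value. By the choice of $z$, we have $Y\le F_{ij}+\tau$.

The grand coalition can use the blocks that define $F_{ij}$, each of which costs at most $\tau$. Hence $\mathrm{SW}\ge(1-\varepsilon)(F_{ij}-\tau)$. It follows that
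$$Y\ge F_{ij}-(i+j)\eta,\qquad \text{burn}=Y-\mathrm{SW}\le(i+j)\eta.\tag{17}$$

Split a profile $b$ into two halves $S$ and $S'$. Adding the two instances of (M2), and using that total payments equal revenue plus burn, gives
$$\mu(b)\le\mu(S)+\mu(S')+\text{burn}(b).$$
By (1) and the choice of $z$, a lone high bidder pays at most $\tau$. So does a lone low bidder, by monotonicity.

By induction, every high/low profile of $2^t$ users has revenue at most $2^t(t+1)\eta$. Its total payment is therefore at most
$$2^t(t+2)\eta.\tag{18}$$

**Step 3: some payment must be large.** Since $f_{2^\ell}\le f_1/2$, there is an $n=2^t$ with $0\le t<\ell$ and
$$f_n-f_{2n}\ge f_1/(2\ell).$$

For $i\in\{n,n+1\}$, consider $i$ high and $2n-i$ low users. The low users have total confirmation probability at most $F_{n0}+\tau\le2nf_1$. By (17) and symmetry, each high user is confirmed with probability at least
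$$f_i-2\eta-2\delta f_1.$$

Let $x_{\rm low}$ be a low user's confirmation probability when $i=n$. The total confirmation probability is at most $2nf_{2n}+\tau$, so
$$x_{\rm low}\le2f_{2n}-f_n+3\eta+2\delta f_1.$$
Let $x_{\rm high}$ and $p_{\rm high}$ be a high user's confirmation probability and payment when $i=n+1$. Since $f_{n+1}\ge f_{2n}$,
$$x_{\rm high}-x_{\rm low}\ge f_n-f_{2n}-5\eta-4\delta f_1\ge\frac{f_1}{4\ell}-5\eta.$$

A low user in the first profile can bid high and produce the second profile. UIC therefore gives $p_{\rm high}\ge\delta(x_{\rm high}-x_{\rm low})$. On the other hand, (18) gives $p_{\rm high}\le2(\ell+2)\eta$. Combining these,
$$\frac{f_1}{64\ell^2}\le(2\ell+5)\eta.$$
Hence
$$\varepsilon\ \ge\ \frac1{64\ell^2(2\ell+5)}-\frac2k\ =\ \Omega(1/\log^3k).\qquad∎$$
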